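\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lk}{\operatorname{link}}

\begin{document}

\title{The Hirsch bound for truncations of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every normal skeleton of a flag complex has non-revisiting
paths, and hence satisfies the Hirsch bound. No assumption is made on the flag
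complex itself. This settles the case of subflag complexes, left open by
Benedetti and Menara. The result is an instance of a theorem on those bases of
a matroid that are cliques of a graph, which contains the Hirsch bounds for
matroids and for normal flag complexes. Examples show that it fails once
missing faces with one vertex fewer are allowed.
\end{abstract}

\maketitle

\section*{Introduction}

The diameter of a pure simplicial complex measures how many exchanges of a
single vertex are needed to turn one facet into another. How large can it be?
In 1957 Hirsch proposed, in the dual language of linear programming, that for
the boundary of a simplicial $d$-polytope with $n$ vertices the answer is at
most $n-d$. This was refuted for spheres by Mani and Walkup~\cite{MW} and for
polytopes by Santos~\cite{Sa}. The classical upper bounds of Larman~\cite{La}
and of Kalai and Kleitman~\cite{KK} use nothing but the connectivity of links
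(see~\cite{EHRR}), and so complexes with connected links have become the
standard setting for the problem. Among them the bound $n-d$ fails already for
a two-dimensional complex on seven vertices~\cite{Ho}. It is therefore of
interest to know which additional properties restore it.

Let $\D$ be a pure complex on $n$ vertices. Its \emph{rank} $d$ is the
cardinality of its facets. It is \emph{normal} if the link of every face with
at most $d-2$ vertices, the empty face included, is connected. Equivalently,
its Stanley--Reisner ring satisfies Serre's condition $(S_2)$
(see~\cite{MT}). A \emph{path} is a sequence of facets in which consecutive
members share $d-1$ vertices. The \emph{diameter} is the largest distance
between two facets, and $\D$ satisfies the \emph{Hirsch bound} if its diameter
is at most $n-d$. A path is \emph{non-revisiting} if each step introduces a
vertex that lies in none of the earlier facets. Such a path has at most $n-d$
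steps, and a vertex that belongs to both of its ends belongs to all of its
facets. We say that $\D$ has the \emph{non-revisiting property} if any two
facets are joined by a non-revisiting path. A \emph{missing face} is a minimal
non-face, and a complex is \emph{flag} if all its missing faces are edges.

Two large classes are known to satisfy the Hirsch bound. Provan and Billera
proved it for vertex decomposable complexes, and in particular for
matroids~\cite{PB}. Adiprasito and Benedetti proved the non-revisiting property
for normal flag complexes~\cite{AB}. Their argument is sensitive to larger
missing faces: Labb\'e, Manneville, and Santos extended it to banner
complexes at the price of an exponential factor, and showed that in general the
paths it produces can be exponentially long~\cite{LMS}. Recently Benedetti and
Menara obtained diameter bounds for certain complexes whose missing faces are
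either edges or large~\cite{BM}. The basic complexes of this kind are the
skeleta of flag complexes, which they call \emph{subflag}. A complex of rank
$d$ is subflag exactly if each missing face has $2$ or $d+1$ vertices. Normal
subflag complexes are listed among their open
problems~\cite[Question~9.4]{BM}. In the present paper we determine their
maximal diameter.

\begin{theorem*}
Every normal subflag complex has the non-revisiting property. The largest
diameter of a normal subflag complex of rank $d$ on $n\geq d$ vertices
is $n-d$.
\end{theorem*}

\subsection*{Oversized cliques}
A subflag complex $\D$ is a skeleton of the clique complex of its graph. This
clique complex need not be pure, even when $\D$ is normal, so the theorem
of~\cite{AB} does not apply to it. Running the construction of~\cite{AB}
inside $\D$ meets a different obstacle. A new vertex may be adjacent to the
whole current facet. Then some vertex has to be discarded for lack of room, and
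it may be needed again later (Example~\ref{ex:small}). In
Section~\ref{sec:sweeps} we postpone this decision. We move through cliques of
varying size and discard a vertex only when one of its non-neighbors enters.
The connectivity of the links of $\D$ is enough to reach any target in this way
without revisiting (Theorem~\ref{thm:sweep}).

\subsection*{Greedy bases}
Once the whole sequence of cliques is known, the postponed decisions can be
made: from each clique we keep the $d$ vertices that will stay the longest.
This is the greedy algorithm for the uniform matroid, and in
Section~\ref{sec:matroids} we show that it works for every matroid. The outcome
is a common generalization of the Hirsch bounds for matroids and for normal
flag complexes (Theorem~\ref{thm:matroid}). The theorem above is its
specialization to uniform matroids (Theorem~\ref{thm:subflag}).

\subsection*{The threshold}
One may hope that missing faces with $d$ vertices are as harmless as those with
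$d+1$. Section~\ref{sec:threshold} shows that they are not. They can destroy
the non-revisiting property in every rank $d\geq3$. For $d\geq 6$ we construct
a normal complex that violates the Hirsch bound although every set of $d-1$
vertices is a face (Proposition~\ref{prop:nonhirsch}).

\section{Sweeps through the cliques of a graph}\label{sec:sweeps}

Let $G$ be a finite simple graph on the vertex set $V$. The empty set counts as
a clique. For a clique $\sigma$ let $N(\sigma)$ be the set of vertices outside
$\sigma$ that are adjacent to all of $\sigma$, and let $G_\sigma$ be the
subgraph induced on $N(\sigma)$. Thus $G_\emptyset=G$. We often write $x$ for
the set $\{x\}$.

\begin{definition}\label{def:sweep}
A \emph{sweep} is a sequence $(K_0,\dots,K_m)$ of cliques, $m\geq0$, for which
there are vertices $y_1,\dots,y_m$ with
\[
K_i=\bigl(K_{i-1}\cap N(y_i)\bigr)\cup y_i
\qquad\text{and}\qquad
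y_i\notin K_0\cup\dots\cup K_{i-1}
\]
for $i=1,\dots,m$. We say that $y_i$ is \emph{inserted} at step $i$. The
\emph{vertices of the sweep} are the elements of $K_0\cup\dots\cup K_m$. The
sweep is \emph{closed at} a vertex $x\in K_m$ if each of its vertices that is
adjacent to $x$ lies in $K_m$.
\end{definition}

A sweep that consists of a single clique is closed at all its vertices.
Closedness is the condition that allows us to continue a sweep inside a
neighborhood.

\begin{lemma}\label{lem:splice}
Let $(K_0,\dots,K_m)$ be a sweep in $G$ that is closed at $x$, and let
$(L_0,\dots,L_p)$ be a sweep in $G_x$ with $L_0=K_m\setminus x$. Then
\[
(K_0,\dots,K_m,\,L_1\cup x,\dots,L_p\cup x)
\]
is a sweep in $G$.
\end{lemma}

\begin{proof}
Let $y$ be inserted at step $i$ of the second sweep. Since $y$ is adjacent to
$x$, we have
\[
\bigl((L_{i-1}\cup x)\cap N(y)\bigr)\cup y=L_i\cup x .
\]
By assumption $y\notin L_0\cup\dots\cup L_{i-1}$, and $y\neq x$. If $y$ were a
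vertex of the first sweep, closedness would give $y\in K_m\setminus x=L_0$.
Hence $y$ lies in none of the earlier cliques.
\end{proof}

We need sweeps whose cliques do not become too small. In this section the
meaning of ``small'' is irrelevant, as long as it is monotone.

\begin{definition}\label{def:admissible}
Let $\cS$ be a family of subsets of $V$ that is closed under taking supersets.
Its members are called \emph{large}, and a sweep is \emph{large} if all its
cliques are. The pair $(G,\cS)$ is \emph{admissible} if for every clique
$\sigma$ at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $G_\sigma$ is connected;
\item $\sigma\cup v$ is large for every $v\in N(\sigma)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:local}
For $x\in V$ put $\cS_x=\{S\subseteq N(x): S\cup x\in\cS\}$. If $\tau$ is a
clique of $G_x$, then $(G_x)_\tau=G_{\tau\cup x}$. Therefore $(G_x,\cS_x)$ is
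admissible whenever $(G,\cS)$ is. In Lemma~\ref{lem:splice}, if the two sweeps
are large for $\cS$ and $\cS_x$ respectively, then the resulting sweep is
large.
\end{remark}

The next proof follows a shortest path in the graph and passes from one of its
vertices to the next by recursion in a neighborhood. This scheme is the
\emph{combinatorial segment} of Adiprasito and Benedetti~\cite{AB}, and
closedness is the counterpart of a property of these segments in flag complexes
(see also~\cite{LMS}). The difference is that our cliques have no prescribed
size, and that the recursion stops as soon as condition~(ii) holds.

\begin{proposition}\label{prop:target}
Let $(G,\cS)$ be admissible, let $K$ be a large clique, and let $T\subseteq V$
be non-empty and disjoint from $K$. Then there is a large sweep that starts at
$K$, whose last inserted vertex $y$ is its only vertex in $T$, and that is
closed at $y$.
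\end{proposition}

\begin{proof}
The proof is by induction on $|V|$. If every singleton is large, choose any
$y\in T$. The sweep $(K,(K\cap N(y))\cup y)$ has the required properties.

Otherwise $G$ is connected, by admissibility for $\sigma=\emptyset$. Let
$\delta(v)$ be the distance in $G$ from $v$ to $T$, and let $\ell\geq1$ be the
minimum of $\delta$ on $K$. For $j=\ell,\ell-1,\dots,0$ we construct a large
sweep $W_j$ starting at $K$, and a vertex $x_j$ in its last clique, such that
\begin{enumerate}[label=(\alph*)]
\item $\delta(x_j)=j$ and $W_j$ is closed at $x_j$;
\item $\delta\geq j$ on the last clique of $W_j$, and $\delta\geq j+1$ on all
other vertices of $W_j$.
\end{enumerate}
For $j=\ell$ take $W_\ell=(K)$ and any $x_\ell\in K$ with
$\delta(x_\ell)=\ell$.

Suppose that $W_j$ is given and $j\geq1$. Let $L_0\cup x_j$ be its last clique,
with $x_j\notin L_0$, and put
\[
T'=\{v\in N(x_j):\delta(v)=j-1\}.
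\]
This set is non-empty, and it is disjoint from $L_0$ by~(b). The graph
$G_{x_j}$ has fewer vertices than $G$, and $L_0\in\cS_{x_j}$. By
Remark~\ref{rem:local} and the induction hypothesis, there is a large sweep
$(L_0,\dots,L_p)$ in $G_{x_j}$ whose last inserted vertex $x_{j-1}$ is its only
vertex in $T'$, and that is closed at $x_{j-1}$. Let $W_{j-1}$ be the large
sweep obtained by appending it to $W_j$ as in Lemma~\ref{lem:splice}.

A neighbor of $x_j$ outside $T'$ has $\delta\geq j$. Together with~(b) for
$W_j$ this shows that
\begin{equation}\label{eq:far}
\delta(v)\geq j\quad\text{for every vertex $v\neq x_{j-1}$ of $W_{j-1}$,}
\end{equation}
which implies~(b) for $W_{j-1}$. To check~(a), let $v$ be a vertex of $W_{j-1}$
adjacent to $x_{j-1}$. Then $\delta(v)\leq j$. By~(b) for $W_j$, either $v=x_j$
or $v\in L_0\cup\dots\cup L_p$. In the second case $v\in L_p$, because
$(L_0,\dots,L_p)$ is closed at $x_{j-1}$. In both cases $v$ lies in the last
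clique $L_p\cup x_j$ of $W_{j-1}$.

Finally, $W_0$ is closed at its last inserted vertex $x_0\in T$, and
by~\eqref{eq:far} it has no other vertex in $T$.
\end{proof}

We can now reach a prescribed clique, one vertex at a time.

\begin{theorem}\label{thm:sweep}
Let $(G,\cS)$ be admissible, let $K$ be a large clique, and let $C$ be any
clique. Then there is a large sweep that starts at $K$ and ends at a clique
containing $C$.
\end{theorem}

\begin{proof}
We use induction on $|C|$. For $C=\emptyset$ take the sweep $(K)$. Let
$C\neq\emptyset$. There is a large sweep $(K_0,\dots,K_m)$ with $K_0=K$ that is
closed at some $y\in K_m\cap C$: if $K$ meets $C$ take $(K)$, and otherwise
apply Proposition~\ref{prop:target} with $T=C$. The pair $(G_y,\cS_y)$ is
admissible, so by induction there is a large sweep in $G_y$ from
$K_m\setminus y$ to a clique containing $C\setminus y$. Lemma~\ref{lem:splice}
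joins the two.
\end{proof}

\section{Matroids and truncations}\label{sec:matroids}

Let $M$ be a matroid of rank $d$ on the vertex set $V$ of $G$. A \emph{clique
basis} is a basis of $M$ that is a clique of $G$. The clique bases are the
facets of a pure complex $\D(G,M)$ of rank $d$. From now on the large sets are
the spanning sets of $M$.

To extract a path from a sweep we use the greedy algorithm
(see~\cite[Section~1.8]{Ox}). Given a total order on a set $U\subseteq V$ and a
subset $S\subseteq U$, put
\[
b(S)=\{v\in S: v\text{ is not spanned by the elements of $S$ that precede it}\}.
\]
Then $b(S)$ is a maximal independent subset of $S$. Our choice of the order is
reminiscent of Belady's rule in paging~\cite{Be}, in that it is made with
knowledge of the whole future of the sequence.

\begin{lemma}\label{lem:greedy}
Let $F$ and $F'$ be clique bases, and let $(K_0,\dots,K_m)$ be a sweep of
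spanning cliques with $K_0=F$ and $K_m\supseteq F'$. Then $F$ and $F'$ are
joined by a non-revisiting path in $\D(G,M)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of the sweep and let $y_i$ be inserted at
step~$i$. Only new vertices are inserted, so for each $v\in U$ the indices $i$
with $v\in K_i$ form an interval. Let $e(v)$ be the largest of them. Order $U$
by weakly decreasing value of $e$. Since $e=m$ on $F'$, we can break ties so
that the elements of $F'$ come first. Put $F_i=b(K_i)$. Each $F_i$ is a clique
basis, because $K_i$ is a spanning clique. Moreover $F_0=F$ and $F_m=F'$.

We claim that
\begin{equation}\label{eq:step}
F_i\subseteq F_{i-1}\cup y_i\qquad\text{for }i=1,\dots,m.
\end{equation}
Let $v\in F_i\setminus y_i$. Then $v\in K_{i-1}$ and $e(v)\geq i$. If
$u\in K_{i-1}$ precedes $v$, then $e(u)\geq e(v)\geq i$, and hence $u\in K_i$.
So the predecessors of $v$ in $K_{i-1}$ are among its predecessors in $K_i$.
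The latter do not span $v$, and therefore neither do the former. This means
that $v\in F_{i-1}$.

By~\eqref{eq:step}, either $F_i=F_{i-1}$, or $F_i$ arises from $F_{i-1}$ by
exchanging one vertex for $y_i$. As $y_i$ lies in none of $K_0,\dots,K_{i-1}$,
it lies in none of $F_0,\dots,F_{i-1}$. Deleting repetitions from
$(F_0,\dots,F_m)$ leaves a non-revisiting path.
\end{proof}

Combining the lemma with Theorem~\ref{thm:sweep} gives the general result.

\begin{theorem}\label{thm:matroid}
Let $G$ be a graph and $M$ a matroid on its vertex set. Assume that for every
clique $\sigma$ the graph $G_\sigma$ is connected, or $\sigma\cup v$ spans $M$
for all $v\in N(\sigma)$. Then $\D(G,M)$ has the non-revisiting property, and
in particular it satisfies the Hirsch bound.
\end{theorem}

\begin{proof}
The assumption says that $G$ and the family of spanning sets form an admissible
pair. Given two clique bases $F$ and $F'$, apply Theorem~\ref{thm:sweep} with
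$K=F$ and $C=F'$, and then Lemma~\ref{lem:greedy}.
\end{proof}

If $G$ is complete, the assumption holds for every $M$, and we recover the
Hirsch bound for matroids. The opposite extreme is an arbitrary graph with a
uniform matroid.

\begin{theorem}\label{thm:subflag}
A pure subflag complex has the non-revisiting property if and only if it is
normal. The largest diameter of a normal subflag complex of rank $d\geq 2$ on
$n\geq d$ vertices is $n-d$.
\end{theorem}

\begin{proof}
Let $\D$ be normal and subflag of rank $d$, let $G$ be its graph, and let $M$
be the uniform matroid of rank $d$ on its vertices. The faces of $\D$ are the
cliques of $G$ with at most $d$ vertices, so $\D=\D(G,M)$. If $\sigma$ is a
clique with $|\sigma|\leq d-2$, then $G_\sigma$ is the graph of
$\lk_\D\sigma$, which is connected. If $|\sigma|\geq d-1$, then $\sigma\cup v$
spans $M$ for every $v\in N(\sigma)$. Hence Theorem~\ref{thm:matroid} applies.

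Conversely, let $\D$ have the non-revisiting property, and let $\sigma$ be a
face with at most $d-2$ vertices. Two facets containing $\sigma$ are joined by
a path all of whose facets contain $\sigma$. Consecutive facets of this path
share a vertex outside $\sigma$, so $\lk_\D\sigma$ is connected.

The value $n-d$ is attained by the complex with facets $\{i,\dots,i+d-1\}$ for
$1\leq i\leq n-d+1$. It is flag and normal, and its facets form a single path
with $n-d$ steps.
\end{proof}

In rank one the diameter is at most one, so the second statement of the theorem
in the introduction is meant for $d\geq2$. In algebraic terms, the theorem
concerns $d$-dimensional Stanley--Reisner rings that satisfy $(S_2)$ and whose
ideal has minimal generators only in degree $2$ and in the largest possible
degree $d+1$. It bounds the diameter of the dual graph of such an ideal by its
height.

\begin{example}\label{ex:small}
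The complex with facets
\[
123,\ 124,\ 134,\ 234,\ 245,\ 456
\]
is normal and subflag. The clique complex of its graph has the facets $1234$,
$245$, and $456$, and is not pure. Suppose that we start at $123$ and bring in
the vertex $4$ of the target $456$. Any of the three old vertices can be
discarded, but if we discard $2$, it has to come back. The sweep
\[
123,\quad 1234,\quad 245,\quad 456
\]
avoids the choice. Ordering the vertices as $4,5,6,2,1,3$, we obtain from it
the non-revisiting path $123$, $124$, $245$, $456$.
\end{example}

\begin{example}
Let $H$ be a graph on $n$ vertices with maximum degree at most $D$, let
$d\geq2$, and let $G$ be the complement of $H$. Assume that $n\geq d(D+1)-1$.
If $\sigma$ is a clique of $G$ with $|\sigma|\leq d-2$, then
$|N(\sigma)|\geq 2D+1$. Thus $H$ contains no complete bipartite graph with two
non-empty sides covering $N(\sigma)$, which means that $G_\sigma$ is connected.
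By Theorem~\ref{thm:matroid}, any independent set of size $d$ in $H$ can be
turned into any other by single exchanges, through independent sets, so that no
discarded vertex returns. For $D\geq2$ the bound on $n$ is best possible. In
the disjoint union of $K_{D,D}$ and $d-2$ copies of $K_{D+1}$, an independent
$d$-set has at least two vertices on one side of $K_{D,D}$, and no exchange can
change that side.
\end{example}

Other matroids produce complexes with missing faces of intermediate sizes.

\begin{corollary}\label{cor:spanning}
Let $\Sigma$ be a normal flag complex, and let $M$ be a matroid on its vertices
in which every facet of $\Sigma$ is spanning. Then the faces of $\Sigma$ that
are independent in $M$ form a pure complex with the non-revisiting property.
\end{corollary}

\begin{proof}
Let $G$ be the graph and $r$ the rank of $\Sigma$. An independent face lies in
a spanning facet, and so extends to a clique basis. The complex in question is
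therefore $\D(G,M)$. If $\sigma$ is a clique with $|\sigma|\leq r-2$, then
$G_\sigma$ is connected. If $|\sigma|\geq r-1$ and $v\in N(\sigma)$, then
$\sigma\cup v$ is a facet of $\Sigma$ and spans $M$. Now apply
Theorem~\ref{thm:matroid}.
\end{proof}

For instance, partition the vertices of $\Sigma$ into classes $V_1,\dots,V_k$,
and suppose that each facet has at least $c_i$ vertices in $V_i$ for all $i$.
Then the faces with at most $c_i$ vertices in each $V_i$ form a complex that
satisfies the Hirsch bound.

\begin{remark}
The path in Theorem~\ref{thm:matroid} can be found in time polynomial in
$n=|V|$, given $G$ and an independence oracle for $M$. Each application of
Proposition~\ref{prop:target} takes place in some $G_\sigma$ and needs at most
one breadth-first search there. Applications with the same value of $|\sigma|$
insert disjoint non-empty sets of vertices, so there are $O(n^2)$ of them in
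total. In particular, the facets are never listed.
\end{remark}

\section{Missing faces of size \texorpdfstring{$d$}{d}}\label{sec:threshold}

We now consider normal complexes of rank $d$ in which every clique with at most
$d-1$ vertices is a face. These differ from subflag complexes only in that some
cliques of size $d$ may be missing. In rank three this is no restriction at
all, and there a counterexample to the Hirsch bound is due to Holmes~\cite{Ho}.

\begin{example}\label{ex:holmes}
Let $\G$ be the complex on seven vertices with the facets
\[
123\ \mid\ 124,\ 235\ \mid\ 147,\ 357\ \mid\ 157,\ 347\ \mid\ 156,\ 346\ \mid\ 456 .
\]
The link of $7$ is a cycle and the other vertex links are paths, so $\G$ is
normal. The bars separate the facets according to their distance from $123$.
Thus the distance from $123$ to $456$ is $5>7-3$, and these two facets are not
joined by a non-revisiting path.
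\end{example}

Taking cones over $\G$ would raise the rank but keep the missing triangles. The
following construction makes them grow with the rank.

\begin{proposition}\label{prop:revisit}
For every $d\geq3$ there is a normal complex of rank $d$ that does not have the
non-revisiting property, and whose missing faces are edges or have at least $d$
vertices.
\end{proposition}

\begin{proof}
Let $\G$ be as in Example~\ref{ex:holmes}, with vertex set $V_0$ and graph
$G_0$, and put $k=d-3$. Form $G$ by adding to $G_0$ new vertices
$a_1,b_1,\dots,a_k,b_k$. Each new vertex is joined to all other vertices,
except that $a_i$ is not joined to $b_i$. Put $A=\{a_1,\dots,a_k\}$. Let $\D$
consist of all cliques of $G$ with at most $d$ vertices, except for the sets
$A\cup T$ in which $T$ is a triangle of $G_0$ that is not a face of $\G$. The
missing faces of $\D$ are as required, and $\lk_\D A=\G$.

We check that $\D$ is pure. Let $\sigma$ be a face with $|\sigma|<d$. If
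$\sigma$ avoids some pair $\{a_i,b_i\}$, then $\sigma\cup b_i$ is a face.
Otherwise $\sigma\cap V_0$ has at most two elements, so it lies in a facet $T$
of $\G$, and $\sigma\cup T$ is a face of size $d$.

Next let $|\sigma|\leq d-2$. Suppose that $\sigma$ avoids $\{a_i,b_i\}$. In
$\lk_\D\sigma$ the vertex $b_i$ is adjacent to every other vertex except $a_i$,
and $a_i$ has a neighbor by purity. So the link is connected. If $\sigma$ meets
all pairs, then $\sigma_0=\sigma\cap V_0$ has at most one element. In this case
$\lk_\D\sigma$ contains the connected complex $\lk_\G\sigma_0$ and has the same
vertices. Hence $\D$ is normal.

Every facet of a non-revisiting path from $A\cup123$ to $A\cup456$ would
contain $A$. Removing $A$ would give a non-revisiting path from $123$ to $456$
in $\G$, which does not exist.
\end{proof}

The complexes just constructed have many vertices outside the critical link,
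and we do not claim that they violate the Hirsch bound. To obtain such a
violation we start from all $d$-subsets of a set of size $2d$, and remove just
enough of them to block every direct path after its second step.

\begin{definition}\label{def:omega}
Let $X=\{x_0,\dots,x_{d-1}\}$ and $Y=\{y_0,\dots,y_{d-1}\}$ be disjoint. The
\emph{level} of a set $F\subseteq X\cup Y$ is $|F\cap Y|$. An index
$i\in\{1,\dots,d-1\}$ is \emph{exposed} in $F$ if $y_i\in F$ and $x_i\notin F$.
The facets of $\Omega_d$ are all $d$-subsets $F$ of $X\cup Y$ except for the
following:
\begin{enumerate}[label=(E\arabic*)]
\item $F$ has level one and no exposed index;
\item $F$ has level two, has an exposed index, and $y_0\notin F$;
\item $F$ has level three, has an exposed index, and $y_0\in F$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:nonhirsch}
Let $d\geq6$. The complex $\Omega_d$ is normal, every set of $d-1$ of its $2d$
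vertices is a face, and its diameter is at least $d+1$.
\end{proposition}

\begin{proof}
For a set $\sigma\subseteq X\cup Y$ of size $d-2$, let $L_\sigma$ be the graph
on the $d+2$ vertices outside $\sigma$ in which $u$ and $v$ are adjacent when
$\sigma\cup\{u,v\}$ is a facet. We show that every $L_\sigma$ is connected.
Then no $L_\sigma$ has an isolated vertex, so all sets of size $d-1$ are faces.
It follows that the links of faces with fewer than $d-2$ vertices have complete
graphs, and that $\Omega_d$ is normal.

Let $\ell$ be the level of $\sigma$, and put $P=X\setminus\sigma$ and
$Q=Y\setminus\sigma$. Then $|P|=\ell+2$ and $|Q|=d-\ell\geq 2$. We first make
an observation.
\begin{itemize}
\item[$(*)$] If $\ell\in\{1,2\}$ and $(\sigma\cap Y)\setminus y_0=\{y_i\}$,
then there are $x\in P$ and $y_j\in Q\setminus y_0$ such that
$\sigma\cup\{x,y_j\}$ is a facet.
\end{itemize}
Indeed, if $x_i\in\sigma$, choose $x_j\in P\setminus x_0$ and put $x=x_j$. If
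$x_i\notin\sigma$, put $x=x_i$ and choose $x_j\in(\sigma\cap X)\setminus x_0$.
This is possible since $|\sigma\cap X|=d-2-\ell\geq2$. In both cases
$j\notin\{0,i\}$, and $\sigma\cup\{x,y_j\}$ has level at least two and no
exposed index. So it is a facet.

There are six cases to consider.
\begin{enumerate}[leftmargin=5ex]
\item $\ell=0$. The two elements of $P$ are adjacent, since $X$ is a facet. One
of them is some $x_i$ with $i\geq1$, and the other is adjacent to $y_i$.
Finally, $y_0$ is adjacent to all other elements of $Q$.
\item $\sigma\cap Y=\{y_0\}$. Every element of $P$ is adjacent to every element
of $Q$.
\item $\sigma\cap Y=\{y_i\}$ with $i\geq1$. The vertex $y_0$ is adjacent to all
of $P$, and $Q\setminus y_0$ is a clique. These two parts are joined by $(*)$.
\item $\sigma\cap Y=\{y_0,y_i\}$ with $i\geq 1$. Both $P$ and $Q$ are cliques,
and they are joined by $(*)$.
\item $\ell=2$ and $y_0\notin\sigma$. The set $Q$ is a clique, and every
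element of $P$ is adjacent to every element of the non-empty set
$Q\setminus y_0$.
\item $\ell\geq3$. Every element of $P$ is adjacent to every element of $Q$.
\end{enumerate}
In each case $L_\sigma$ is connected.

It remains to bound the distance between the facets $X$ and $Y$. One step
changes the level by at most one, so the distance is at least $d$. Suppose that
$X=F_0,F_1,\dots,F_d=Y$ is a path. Then each step removes an element of $X$ and
adds an element of $Y$. In particular $F_k$ has level $k$, and an exposed index
stays exposed. By~(E1) the facet $F_1$ has an exposed index. By~(E2) we get
$y_0\in F_2$. Hence $F_3$ contains $y_0$ and has an exposed index, which
contradicts~(E3).
\end{proof}

We summarize the results of the last two sections.

\begin{theorem}\label{thm:threshold}
Let $d\geq3$ and $3\leq s\leq d+1$. Consider the normal complexes of rank $d$
whose missing faces are edges or have at least $s$ vertices. All of them have
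the non-revisiting property if and only if $s=d+1$. If $d\notin\{4,5\}$, then
all of them satisfy the Hirsch bound if and only if $s=d+1$.
\end{theorem}

\begin{proof}
For $s=d+1$ use Theorem~\ref{thm:subflag}. For $s\leq d$ the first statement
follows from Proposition~\ref{prop:revisit}, and the second from
Example~\ref{ex:holmes} and Proposition~\ref{prop:nonhirsch}.
\end{proof}

\begin{remark}
We have not decided whether the Hirsch bound can fail for $s=d\in\{4,5\}$. The
hypothesis $d\geq6$ enters Proposition~\ref{prop:nonhirsch} through $(*)$. For
$d=5$ the graph $L_\sigma$ with $\sigma=\{x_0,y_0,y_1\}$ is disconnected, so a
different example would be needed.
\end{remark}

\end{document}
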